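# Provable Identification of Logical Operations from Syndrome Histories for qLDPC Codes

Claude

*Autonomous unpublished manuscript*

## Abstract

Tan, Xu, Ding and Szefer showed by simulation that the measurement records of two small bivariate bicycle (BB) codes reveal the logical operations being executed. Their exact inference can take exponential time, and neither it nor their approximation comes with a bound on the probability of misidentification. We give an identification method with such a bound for quantum low-density parity-check (qLDPC) codes. It covers automorphisms, all other bounded-depth Clifford gates, gauging-based Pauli measurements and T injections. For a circuit of T steps with M candidates per instruction on a distance-d code, it takes time O(TMn) after preprocessing and recovers the whole circuit from one execution, except with probability TM·exp(−Ω(d)). Adaptivity costs an explicit factor. The bound holds under circuit-level Pauli noise at every fixed fault rate below 1/2, including rates above the decoding threshold. It needs a constant warm-up, but no marker error and no knowledge of the noise rates. The main tool is a rank inequality: logically different instructions act on the syndrome through maps whose difference has rank Ω(d). For measurements, our error exponent is optimal in the low-noise limit. We also give conditions under which auxiliary readouts can be dropped, and show that they cannot always be dropped.

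## I. Introduction

A fault-tolerant processor sends a stream of stabilizer outcomes to its decoder. Shukla, Browne and Nishio observed that this stream carries fingerprints of surface-code gates [2]. Tan et al. developed likelihood methods that identify operations on BB codes [1]. They report over 94% accuracy for single instructions. For eight candidate circuits that mix automorphisms, Pauli measurements and T injections, they report 78.32%.

These results leave open whether identification survives as codes and circuits grow. The methods of [1] score every candidate circuit, and there can be exponentially many. Their accuracy can also fall sharply with size. At the highest noise setting on the [[72,12,6]] code, baseline measurement identification drops to 24.31%, and a refined search restores it only to 90.23%. Finally, high accuracy for automorphisms often relies on a deliberately inserted marker error.

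We show that identification becomes easier as the distance grows, and that no likelihood needs to be computed. Each candidate instruction predicts the next syndrome from the previous one. The true candidate's prediction is wrong only where recent faults occurred. A false candidate's prediction is close to random on Ω(d) checks that can be listed in advance. Counting disagreements on these checks decides between the two.

Our contributions are the following.

- **A rank inequality.** Logically different instructions have separation rank at least d/λ − 1, where λ measures how far they spread a single-qubit error (Lemma 1).
- **Identification of whole circuits.** A linear-time test has exponentially small error at every fault rate below 1/2 (Theorem 1). It also covers transversal and fold-transversal Clifford gates, which [1] does not treat.
- **Sharpness and explicit values.** We determine the optimal noiseless error for measurements. We also obtain closed forms that agree with the ideal [[72,12,6]] accuracies of [1], and finite-size bounds for shift automorphisms.
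- **Syndromes alone.** We give two sufficient conditions for identifying measurements without auxiliary readouts (Theorem 2), and a counterexample in general.

Section II fixes notation. Section III gives the method and its proof, and Section IV evaluates the bounds. Section V treats identifiability from syndromes alone. Sections VI–VIII cover related work, limitations and conclusions.

## II. Background

### A. Stabilizer Codes and Syndrome Extraction

Consider an $[[n,k,d]]$ stabilizer code with checks $C_1,\dots,C_m$, possibly redundant, where $m=O(n)$. Pauli operators modulo phase are vectors $e\in\mathbb F_2^{2n}$, and $Je\in\mathbb F_2^m$ is the syndrome of $e$. Vectors are added modulo 2. The *weight* of a Pauli operator is the number of qubits on which it acts, and $|x|$ is the Hamming weight of a bit string. An operator with zero syndrome is either a stabilizer or a nontrivial logical operator. In the second case its weight is at least $d$.

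A syndrome-extraction circuit (SEC) measures every check once. An *information set* of a rank-$r$ matrix is a set of $r$ linearly independent rows.

### B. Automorphisms and Other Clifford Gates

A gate $a$ is a Clifford unitary that preserves the stabilizer group. It maps an error $e$ to $S_ae$ and a syndrome $y$ to $R_ay$, where

$$JS_a=R_aJ.$$

Examples are code automorphisms [3], [7] and transversal or fold-transversal Clifford gates. Several blocks may be treated as one code. Two gates are *logically distinct* if they act differently on logical Pauli operators modulo phase.

### C. Gauging-Based Logical Pauli Measurements

Gauging [5] places auxiliary qubits, prepared in $|0\rangle$, on the edges of a graph $(V,E)$. As in fixed ancilla systems [6], all candidates use the same graph. Let $\delta:\mathbb F_2^V\to\mathbb F_2^E$ be given by $(\delta c)_{uv}=c_u+c_v$.

Candidate $a$ assigns commuting data Paulis $L_{a,v}$ to the vertices. They form the columns of a matrix $L_a$, and their product $P_a=L_a\mathbf 1$ is the nontrivial logical operator to be measured. Each gauged round measures three kinds of operator:

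- the Gauss operators $A_v=L_{a,v}\prod_{e\ni v}X_e$;
- flux checks, which are products of $Z_e$ around cycles;
- the deformed checks $C_j\prod_e Z_e^{(Q_a)_{je}}$.

The deformed checks commute with the Gauss operators exactly when

$$Q_a\delta=JL_a. \tag{1}$$

Ungauging measures every edge qubit in the $Z$ basis, with outcome $\omega\in\mathbb F_2^E$, and then runs the original SEC. Two candidates are *logically distinct* if $P_a+P_b$ is not a stabilizer.

### D. T Injection

An injection about the axis $P_a$ measures $Z_T\otimes P_a$, where $T$ labels a resource qubit in a magic state [4]. As in [1], one Gauss operator is multiplied by $Z_T$, and the resource is read out in the $X$ basis at ungauging. Equation (1) is unchanged. Conditional Clifford corrections are executed as later instructions or absorbed into them.

## III. Logical-Operation Identification

### A. Identification Model and Recovery Targets

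After an entry SEC, the processor executes $T$ steps. Step $t$ reports $y_t\in\mathbb F_2^m$, the outcomes of the original or deformed checks. There are three kinds of step:

- A *gate step* applies a gate and an SEC. Idling is the identity gate.
- A *gauged step* is one gauged round.
- An *ungauging step* ends a measurement or injection.

A measurement or injection may contain any positive number of gauged steps, fixed when it begins. This includes both the two-round schedule of [1] and fault-tolerant schedules with $\Theta(d)$ rounds.

The observer sees the $y_t$ and the edge readouts $\omega$. It knows the kind of each step, and whether a resource qubit was read out. For each instruction type it knows a list of at most $M$ candidates. It does not know the encoded state or the noise rates. The target is the ordered list of executed candidates. Pauli frames and signs of axes are not part of the target.

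We make four assumptions.

1. **Locality.** Each step is a bounded-depth circuit of one- and two-qubit Clifford gates, resets and single-qubit measurements. The matrices $R_a$ and $Q_a$ have bounded row and column weights. Without faults, each round measures its checks projectively.
2. **Circuit noise.** Each location independently suffers a Pauli fault or outcome flip with probability at most $p<1/2$. The rates may depend on the location and the candidate.
3. **Background noise.** Among these faults, every step begins with independent $X$ and $Z$ flips of probability $p_0>0$ on each data qubit. Write $\theta=1-2p_0$.
4. **Frame tracking.** Pauli corrections are tracked in software.

Depolarizing idle noise of rate $q$ satisfies Assumption 3. It is a composition of independent $X$, $Y$ and $Z$ flips with $\theta=\sqrt{1-4q/3}$. Assumption 3 is used only for gates.

We repeatedly use standard Pauli propagation. For a fixed instruction sequence and any input state, the noisy outcomes are distributed as the fault-free outcomes plus a linear function of the faults. The two terms are independent. A data Pauli passes unchanged through measurements, flipping the outcomes with which it anticommutes.

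### B. Separation Rank

For two candidates of the same type, define

$$D_{ab}=\begin{cases}S_a+S_b&\text{for gates},\\ L_a+L_b&\text{for measurements and injections},\end{cases}\qquad r_{ab}=\operatorname{rank}(JD_{ab}).$$

We call $r_{ab}$ the *separation rank*. Let the *spread* $\lambda$ bound the weight of every column of every $D_{ab}$. Qubit permutations have $\lambda\le2$, and any bounded-depth gates have $\lambda=O(1)$. Measurements have $\lambda=1$ when each vertex is wired to a single data qubit.

**Lemma 1.** *If $a$ and $b$ are logically distinct, then $r_{ab}\ge d/\lambda-1$.*

*Proof.* Write $D=D_{ab}$ and $r=r_{ab}$. There is a vector $x$ for which $Dx$ is a nontrivial logical operator. For gates, take a logical operator on which the two actions differ. For measurements and injections, take $x=\mathbf 1$. In either case $x\in\ker JD$.

Choose $r$ columns of $JD$ that span its column space. Expressing each other column in terms of them gives a basis of $\ker JD$ whose vectors have at most $r+1$ nonzero entries. The image under $D$ of each basis vector has zero syndrome and weight at most $\lambda(r+1)$.

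If $\lambda(r+1)<d$, all these images are stabilizers. Then $Dx$ is a stabilizer by linearity, a contradiction. ∎

### C. The Residual Test

The *residual* of candidate $b$ at step $t$ is

$$z_t(b)=\begin{cases}y_t+R_by_{t-1}&\text{at a gate step},\\ y_t+y_{t-1}+Q_b\omega&\text{at an ungauging step}.\end{cases}$$

These relations are taken from [1]. At ungauging, $y_{t-1}$ is the last deformed syndrome.

For each pair, precompute an information set $I_{ab}=I_{ba}$ of $JD_{ab}$. Say that $a$ *beats* $b$ if $z_t(a)$ has strictly fewer ones than $z_t(b)$ on $I_{ab}$.

**The method.** At each gate or ungauging step, scan the candidate list once. Keep a current candidate, and replace it whenever the next candidate beats it. Output the survivor.

A candidate that beats all others is necessarily the survivor. Each step costs $O(Mn)$. Preprocessing consists of $O(M^2)$ Gaussian eliminations and does not depend on the circuit or the noise.

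**Lemma 2.** *Fix the instructions of steps $t-1$ and $t$, and let $\xi=z_t(a)$ be the residual of the executed candidate. Then $\xi$ is a function of the faults in these two steps, excluding the background flips of step $t-1$. There are constants $K,\kappa$ such that each bit of $\xi$ depends on at most $K$ locations and each location affects at most $\kappa$ bits. Moreover,*

$$\Pr[\xi_j=1]\le\rho:=\tfrac12\left(1-(1-2p)^K\right)<\tfrac12 .$$

*Proof.* First suppose that both steps are fault-free, with an arbitrary incoming state.

- At a gate step, the preceding SEC projects onto syndrome $y_{t-1}$, and the gate maps this syndrome to $R_ay_{t-1}$.
- At an ungauging step, each deformed check commutes with the edge readouts. Its recorded value therefore equals the later value of $C_j$ plus $(Q_a\omega)_j$.

In both cases $\xi=0$. Earlier faults, and the background flips of step $t-1$, only change the incoming state. By Pauli propagation, $\xi$ is a linear function of the remaining faults.

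Bounded depth and the sparsity of $R_a$ and $Q_a$ give $K$ and $\kappa$. Finally, $\xi_j$ is a sum of at most $K$ independent bits, each of mean at most $p$. Hence $\mathbb E(-1)^{\xi_j}\ge(1-2p)^K$. ∎

We use two standard inequalities. Suppose $f_1,\dots,f_r\ge0$ are functions of independent variables, each variable being used by at most $\kappa$ of them. Finner's inequality [8] states that

$$\mathbb E\prod_jf_j\le\prod_j\left(\mathbb E f_j^{\kappa}\right)^{1/\kappa}. \tag{2}$$

If the $f_j$ are bits of mean at most $\rho<\alpha$, the read-$\kappa$ tail bound [9] gives

$$\Pr\Big[\sum_jf_j\ge\alpha r\Big]\le e^{-\mathrm{KL}(\alpha\|\rho)\,r/\kappa}. \tag{3}$$

Here KL is the binary relative entropy in nats. We write $h$ for the binary entropy in bits.

Define

$$\zeta=\inf_{0<s\le1}\ \frac{1+s}{2}\left(1-\rho+\rho s^{-\kappa}\right)^{1/\kappa}. \tag{4}$$

At $s=1$ the expression equals 1, and its logarithmic derivative is $\frac12-\rho>0$. Thus **$\zeta<1$ for every $p<1/2$**. Taking $s=\rho^{1/(\kappa+1)}$ gives $\zeta\le\frac12(1+\rho^{1/(\kappa+1)})^2$, so $\zeta\to\frac12$ as $p\to0$.

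**Lemma 3.** *Let $\xi$ consist of $r$ bits of the true residual. Suppose that $z\in\mathbb F_2^r$ satisfies $\Pr[z=v\mid\xi]\le((1+\vartheta)/2)^r$ for every $v$. Then*

$$\Pr\big[\,|z|\le|\xi|\,\big]\le((1+\vartheta)\zeta)^r.$$

*Proof.* For $0<s\le1$, the probability is at most $\mathbb E\,s^{|z|-|\xi|}$. Summing over the values of $z$ gives

$$\mathbb E[s^{|z|}\mid\xi]\le\left(\tfrac{1+\vartheta}{2}\right)^r(1+s)^r.$$

By (2) and Lemma 2, $\mathbb E\,s^{-|\xi|}\le(1-\rho+\rho s^{-\kappa})^{r/\kappa}$. Multiply the two bounds and minimize over $s$. ∎

It remains to show that a false residual is close to uniform on $I_{ab}$.

### D. Automorphism and Gate Identification

For gates, the randomness comes from errors that accumulated before the gate. Other gates may have moved and spread these errors in the meantime.

**Proposition 1.** *Let $t>w\ge1$. Fix the instructions of steps $t-w,\dots,t$ and any incoming state. If step $t$ executes gate $a$, then*

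$$\Pr[a\text{ does not beat }b]\le\left((1+\theta^w)\zeta\right)^{r_{ab}}.$$

*Proof.* Write $r=r_{ab}$. Let $H$ be the rank-$r$ matrix formed by the rows $I_{ab}$ of $JD_{ab}$. Let $z$ and $\xi$ be the restrictions of $z_t(b)$ and $z_t(a)$ to $I_{ab}$.

For $t-w\le\tau\le t-1$, let $u_\tau\in\mathbb F_2^{2n}$ be the background flips of step $\tau$. By the SEC of step $t-1$ they have become $\Phi_\tau u_\tau$. Here $\Phi_\tau$ is the product of the intervening gate matrices, so it is invertible.

These flips change $y_{t-1}$ by $J\Phi_\tau u_\tau$ and $y_t$ by $JS_a\Phi_\tau u_\tau$. Since $R_bJ=JS_b$,

$$z=z^\circ+\sum_\tau H\Phi_\tau u_\tau .$$

By Pauli propagation and Lemma 2, the pair $(z^\circ,\xi)$ is independent of the $u_\tau$.

For $\chi\in\mathbb F_2^r$ we have $\mathbb E(-1)^{\chi^{\mathsf T}H\Phi_\tau u_\tau}=\theta^{|\chi^{\mathsf T}H\Phi_\tau|}$. Fourier inversion followed by Hölder's inequality gives

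$$\Pr[z=v\mid z^\circ,\xi]\le2^{-r}\sum_\chi\prod_\tau\theta^{|\chi^{\mathsf T}H\Phi_\tau|}\le2^{-r}\prod_\tau\Big(\sum_\chi\theta^{w|\chi^{\mathsf T}H\Phi_\tau|}\Big)^{1/w}.$$

Each $H\Phi_\tau$ contains an invertible $r\times r$ submatrix. Counting only those $r$ columns bounds the inner sum by

$$\sum_{x\in\mathbb F_2^r}\theta^{w|x|}=(1+\theta^w)^r.$$

Hence

$$\Pr[z=v\mid\xi]\le\left(\tfrac{1+\theta^w}{2}\right)^r, \tag{5}$$

and Lemma 3 applies with $\vartheta=\theta^w$. ∎

Since $\theta,\zeta<1$, the base of this bound is below 1 for some $w$ that is independent of the code size.

A short window already gives exponential decay at low noise. Splitting at weight $2\rho r$, and using (3) and (5), gives

$$\Pr[a\text{ does not beat }b]\le e^{-\rho r/(3\kappa)}+\left(2^{h(2\rho)}\,\tfrac{1+\theta^w}{2}\right)^r$$

for $\rho\le1/4$. When $2p_0w\le1$, we have $(1+\theta^w)/2\le e^{-p_0w/2}$. The choice $w=\lceil2(h(2\rho)\ln2+\rho)/p_0\rceil$ then makes the second term at most $e^{-\rho r}$. For small $p$ and bounded $p/p_0$, this choice satisfies $2p_0w\le1$ and is $O(\log(1/p))$.

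### E. Logical Pauli Measurement and T-Injection Identification

For measurements, the randomness comes from ungauging itself, so no warm-up is needed.

**Proposition 2.** *If measurement or injection $a$ is executed on any input state, with any number of gauged rounds, then*

$$\Pr[a\text{ does not beat }b]\le\zeta^{r_{ab}}.$$

*Proof.* Consider first a fault-free instruction. The product of $Z_e$ around any cycle starts at $+1$ and commutes with every measured operator. Hence $\omega\in\operatorname{im}\delta$.

Before the readout, the state is an eigenstate of every $A_v$. Conjugation by $A_v$ maps the projector for outcome $\omega$ to the projector for $\omega+\delta\mathbf 1_v$, where $\mathbf 1_v$ is the indicator of $v$. These two outcomes are therefore equally likely, and $\omega$ is uniform on $\operatorname{im}\delta$. A factor $Z_T$ in one Gauss operator affects neither argument.

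With faults, Pauli propagation gives

$$\omega=\delta c+\eta. \tag{6}$$

Here $\eta$ is determined by the faults, and $c\in\mathbb F_2^V$ is uniform and independent of them. By (1),

$$z_t(b)=\xi+(Q_a+Q_b)\eta+JD_{ab}\,c .$$

Condition on all faults of the instruction. This fixes the first two terms. The last term is uniform on the coordinates $I_{ab}$, because those rows are independent. Lemma 3 applies with $\vartheta=0$. ∎

### F. Logical-Circuit Identification

A program may choose instructions using earlier outcomes. Let $B$ bound the number of instruction sequences that it can execute over $w+1$ consecutive steps, given the history before them. Nonadaptive programs have $B=1$. Every program has $B\le(3M+1)^{w+1}$.

**Theorem 1.** *Under Assumptions 1–4, choose $w$ such that $\gamma=(1+\theta^w)\zeta<1$. Suppose that the candidates of each type are pairwise logically distinct, and that no unknown gate occurs in the first $w$ steps. The method of Section III-C runs in time $O(TMn)$ after preprocessing, and*

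$$\Pr[\text{some instruction is misidentified}]\le T\,M\,B\,\gamma^{\,d/\lambda-1}.$$

*Each measurement or injection is misidentified with probability at most $(M-1)\zeta^{\,d/\lambda-1}$.*

*Proof.* For a measurement or injection, condition on the history at its start. This fixes the candidate and its duration. Apply Proposition 2 and Lemma 1, and sum over the other candidates.

For a gate at step $t$, condition on the history before step $t-w$. Consider one of the at most $B$ possible instruction sequences through step $t$. Take any trajectory of faults and outcomes that follows this sequence. Its probability under the program equals its probability when the sequence is forced, multiplied by the probabilities of the program's choices. Those factors are at most 1.

The probability of following this sequence and misidentifying the gate is therefore at most the error probability in the forced run. By Proposition 1 and Lemma 1, this is at most $(M-1)\gamma^{d/\lambda-1}$. Sum over the $B$ sequences, and then over the steps. ∎

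For fixed $p$ and $p_0$, the error is thus $e^{-\Omega(d)}$ whenever $TMB=e^{o(d)}$. If the protocol begins with $\Theta(d)$ rounds of syndrome extraction, the warm-up condition holds automatically for large $d$.

## IV. Evaluation

All numbers in this section are evaluations of formulas. We report no simulations.

### A. Automorphism Identification

For shift automorphisms, the separation rank is much larger than Lemma 1 guarantees. A BB code [3] has $n$ checks and $\operatorname{rank}J=n-k$. If two shifts differ by a group element of order $o\ge2$, then $R_b^{-1}R_a$ permutes the checks in $n/o$ cycles. So $R_a+R_b$ has rank $n-n/o$. Restricting it to $\operatorname{im}J$ loses at most $k$ dimensions, which gives

$$r_{ab}\ge n-n/o-k\ge n/2-k. \tag{7}$$

This holds even when the two shifts have the same logical action.

Consider phenomenological noise with independent $X$, $Z$ and measurement flips of probability $10^{-3}$. The checks have weight 6, and each data flip affects three checks. Thus $K=8$, $\kappa=3$ and $\rho\le0.008$. Setting $s=0.3$ in (4) gives $\zeta<0.708$. For $w=3000$ we have $\theta^w<0.0025$, so $\gamma<0.71$.

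Both codes in the table have exactly three shifts of order 2. Proposition 1 and (7) give the following bounds for any nonadaptive circuit after step 3000, without a marker.

| Code | Candidate shifts | Bound on error per gate |
|---|---|---|
| [[72,12,6]] | all 36 | $3\gamma^{24}+32\gamma^{36}<10^{-3}$ |
| [[144,12,12]] | all 72 | $3\gamma^{60}+68\gamma^{84}<4\times10^{-9}$ |

On the larger code, an arbitrary sequence of $10^6$ shifts is therefore recovered without a single mistake with probability above 99.6%.

### B. Logical Pauli Measurement and T-Injection Identification

**Proposition 3.** *Consider a fault-free measurement on a code state, with two equally likely candidates. The minimum error of any observer of the syndromes and edge readouts is $2^{-r_{ab}-1}$. If $\lambda=1$, the candidates are logically distinct, and $D_{ab}$ has exactly $d$ nonzero columns, then this error is $2^{-d}$.*

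*Proof.* All syndromes before ungauging vanish, and $\omega=\delta c$ has the same law under both candidates. The final syndrome is $JL_ac$ or $JL_bc$. These coincide with probability $2^{-r_{ab}}$, in which case the observer can only guess. Otherwise the record determines the candidate.

With $d$ nonzero columns, $JD_{ab}\mathbf 1=0$ gives $r_{ab}\le d-1$. Lemma 1 gives the reverse inequality. ∎

For $\lambda=1$, the pairwise bound $\zeta^{d-1}$ tends to $2^{1-d}$ as $p\to0$. It is therefore tight to within a factor of two in that limit.

The same reasoning gives closed forms for larger lists. A *port* is a nontrivial logical operator with its own wiring matrix $L^{(i)}$, whose columns have weight at most one. A product of ports uses the sum of their matrices. Ports are *check-disjoint* if no check has a nonzero row in two of the matrices $JL^{(i)}$.

Take four check-disjoint ports $\bar X_1,\bar Z_1,\bar X_2,\bar Z_2$, each occupying $d$ vertices. Suppose that $\bar X_i$ and $\bar Z_i$ share one vertex for each $i$, and that there is no other sharing. Call a port *silent* if $JL^{(i)}c=0$. Each $JL^{(i)}$ has rank $d-1$, so a port is silent exactly when $c$ is constant on its vertices. These four events are independent, each with probability $\varepsilon=2^{1-d}$.

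Two candidates produce the same record exactly when they differ only in silent ports. With a uniform prior, the Bayes accuracy is the expected number of distinct records divided by the number of candidates.

*Fifteen measurements.* With $s$ silent ports, the 16 products give $2^{4-s}$ records. Removing the identity removes a record only when $s=0$. The accuracy is

$$\frac{16(1-\varepsilon/2)^4-(1-\varepsilon)^4}{15}.$$

*Six single-qubit injection axes.* Each logical qubit contributes 3, 1 or 0 nonzero final syndromes when 0, 1 or 2 of its ports are silent. The zero syndrome occurs if any port is silent. The accuracy is

$$\frac{6(1-\varepsilon)^2+4\varepsilon(1-\varepsilon)+1-(1-\varepsilon)^4}{6}.$$

At $d=6$ these expressions give **94.28%** and **97.85%**. These are the ideal accuracies reported in [1] for the [[72,12,6]] code. That paper does not list its ports, so the agreement is a consistency check. At $d=12$ the same hypotheses give 99.91% and 99.97%.

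## V. Identifiability Discussion: When Are Syndromes Alone Enough?

### A. Gates

Gate identification already uses only syndromes. Tan et al. found encoded CZ circuits on a distance-2 code that leave the syndromes unchanged [1]. Lemma 1 shows that such examples cannot have bounded spread at large distance. If a gate acts nontrivially on logical Paulis and $JS_a=J$, then comparing it with the identity gives $r=0$. Some column of $S_a+I$ must then have weight at least $d$.

### B. An Obstruction for Measurements

Without $\omega$, the observer sees the jump $\sigma=y_t+y_{t-1}$. In the absence of faults, $\sigma$ is uniform on $W_a=\operatorname{im}JL_a$. Logically distinct candidates can have the same space $W_a$.

For example, take the toric code on an $\ell\times\ell$ torus with $\ell\ge4$ even. Traverse the rows in alternating directions and close the path across the vertical wrap. This is a Hamiltonian cycle that winds once vertically. Its transpose winds once horizontally. The $Z$ operators on the two cycles are logically distinct.

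With single-qubit factors, both spaces $W_a$ consist of all even-weight syndromes on the lattice vertices. The two noiseless syndrome histories therefore have the same law for every such $\ell$. A condition on the representatives is necessary.

### C. Two Sufficient Conditions

Assume now that each instruction has a bounded number of gauged rounds, as in [1]. By (1) and (6),

$$\sigma=JL_ac+\xi',\qquad \xi'=\xi+Q_a\eta .$$

The whole instruction has bounded depth. As in Lemma 2, $\xi'$ therefore obeys (3), with constants $\kappa'$ and $\rho'=\frac12(1-(1-2p)^{K'})$.

**Lemma 4.** *Let $a$ and $b$ be logically distinct, and let all columns of $L_a$ and $L_b$ have weight at most one. Suppose that $L_b$ has $N<2d$ nonzero columns. Then*

$$\Delta:=\dim(W_a+W_b)-\dim W_b\ \ge\ d-1-N/2 .$$

*Proof.* The space $U=\{c:JL_ac\in W_b\}$ has codimension $\Delta$. As in Lemma 1, it has a basis of vectors with at most $\Delta+1$ ones.

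For each basis vector $c$, choose $c'$ with $JL_bc'=JL_ac$. Since $JL_b\mathbf 1=0$, we may replace $c'$ by $c'+\mathbf 1$. We can thus ensure that $L_bc'$ has weight at most $N/2$.

Suppose that $\Delta+1+N/2<d$. Then each $L_ac+L_bc'$ has zero syndrome and weight below $d$, so it is a stabilizer. By linearity and because $\mathbf 1\in U$, the operator $P_a$ equals some $L_bc'$ up to a stabilizer.

Both $L_bc'$ and $L_b(c'+\mathbf 1)$ then have zero syndrome. One of them has weight at most $N/2<d$, and so is a stabilizer. Hence $P_a$ is equivalent to the identity or to $P_b$, a contradiction. ∎

**Theorem 2.** *With boundedly many gauged rounds, a measurement or injection axis can be identified from syndromes alone with error at most $Me^{-\Omega(d)}$ in each of the following cases.*

1. *The candidates are distinct products of check-disjoint ports. Any fixed $p<1/2$ is allowed, and the time is $O(Mn)$ after preprocessing.*
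2. *The candidates are pairwise logically distinct, and each consists of at most $(2-\nu)d$ single-qubit factors, for a fixed $\nu>0$. The rate $p$ must be below a positive constant independent of $d$, and the time is $M4^d\operatorname{poly}(n)$.*

*Proof.* Consider a pair $a,b$ and a set $I$ of checks with $(W_a+W_b)|_I=\mathbb F_2^I$. Let $W_b|_I$ have codimension $\Delta$, and fix $\alpha$ with $\rho'<\alpha<1/2$. Declare that $b$ beats $a$ if $\sigma|_I$ is within distance $\alpha|I|$ of $W_b|_I$. Otherwise declare that $a$ beats $b$.

If $b$ is executed, an error requires more than $\alpha|I|$ ones in $\xi'|_I$, and (3) applies. If $a$ is executed, condition on the faults. Then $\sigma|_I$ is uniform over the $2^\Delta$ cosets of $W_b|_I$. At most $2^{h(\alpha)|I|}$ of these cosets contain a vector with at most $\alpha|I|$ ones. The error is therefore at most

$$\max\left\{e^{-\mathrm{KL}(\alpha\|\rho')|I|/\kappa'},\ 2^{h(\alpha)|I|-\Delta}\right\}. \tag{8}$$

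*Case 1.* Order the pair so that some port $i$ occurs in $a$ but not in $b$. Let $I$ be an information set of $JL^{(i)}$. Check-disjointness gives $W_b|_I=0$ and $W_a|_I=\mathbb F_2^I$. The proof of Lemma 1, applied to $L^{(i)}$, gives $\Delta=|I|\ge d-1$. Any fixed $\alpha\in(\rho',1/2)$ makes (8) exponentially small, and the test only counts ones.

*Case 2.* Let $I$ be an information set of $[\,JL_a\ \ JL_b\,]$. For $d\ge4/\nu$, Lemma 4 gives $\Delta\ge\nu d/4$. Also $|I|=\dim W_b+\Delta\le2d+\Delta$, so $\Delta/|I|\ge\nu/(\nu+8)$.

Choose $\alpha<1/2$ with $h(\alpha)=\nu/(2\nu+16)$, and take $p$ small enough that $\rho'<\alpha$. The second term of (8) is then at most $2^{-\Delta/2}$, and the first is $e^{-\Omega(\Delta)}$. The test can enumerate the at most $4^d$ elements of $W_b$.

In both cases, use the scan of Section III-C and sum the error over the other candidates. ∎

Combining Theorem 2 with the gate argument of Theorem 1 identifies whole circuits from syndromes and step types alone.

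## VI. Related Work

The closest work is that of Tan et al. [1]. We take from it the problem, the three instruction types, the error-transport mechanism, and the relation between edge readouts and the final syndrome. The separation-rank bounds, the residual test and the error guarantees are the additions made here.

Shukla et al. [2] introduced gate fingerprints and circuit-agnostic decoding for the surface code. They describe how Clifford gates transform errors, formulate maximum-likelihood gate inference, and evaluate a naive-Bayes classifier. Their observer sees detection events, whereas ours sees raw check outcomes, as in [1].

Shen and Zhong [12] prove that, under stated hypotheses, surface-code memory transcripts reveal exponentially little about the logical *state*. Our results concern the *circuit*, for which increasing the distance has the opposite effect. Methods that learn noise from syndromes [13], [14] assume that the code or circuit is known.

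The sparse kernel basis in Lemmas 1 and 4 is the systematic-form argument behind the Singleton bound [10]. Information sets are a classical decoding tool due to Prange [11].

## VII. Discussion and Future Work

Theorem 1 has a direct consequence for circuit-agnostic decoding. A decoder can first identify each completed instruction and then run any circuit-aware decoding algorithm. Its failure probability exceeds that of the informed decoder by at most the bound in Theorem 1. In our observation model, withholding the instruction labels therefore neither hides the circuit nor lowers the asymptotic threshold, provided $TMB=e^{o(d)}$.

The results have several limits.

- They assume Pauli noise, known step types and known candidate lists.
- The gate bound needs errors to accumulate during the warm-up. Physical correction in every round, or releasing only detection events computed by a trusted controller, falls outside it.
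- The circuit-level constants are conservative. We do not claim better percentages than [1] for its small simulated instances, whose ideal values are already Bayes-optimal.

It remains open whether the second case of Theorem 2 admits a polynomial-time test. It is also open whether a comparable rank inequality holds for detection events.

## VIII. Conclusion

Logically different instructions of bounded spread differ on Ω(d) independent syndrome bits. A simple count on those bits identifies circuits of Clifford gates, Pauli measurements and T injections from one execution. The method runs in linear time, and its error is exponentially small in the distance at every fault rate below 1/2. The leakage observed in [1] on two small codes is thus a general property of these qLDPC protocols, and it grows stronger with the code distance.
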